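\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\length}{length}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}

\begin{document}
\title{A short proof of Ling's theorem on surfaces with $p_g=q=1$, $K^2=4$ and Albanese fibres of genus 4}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Ling's classification of the minimal surfaces with $p_g=q=1$, $K^2=4$ whose Albanese fibration $f$ is nonhyperelliptic of genus 4 and has $f_*\omega_S$ decomposable. Such surfaces exist, their canonical models are complete intersections of type $(2,3)$ in a $\PP^3$-bundle over an elliptic curve, and they form a dense open subset of a 4-dimensional irreducible component of the moduli space.

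The proof determines the relative canonical algebra by comparing degrees of vector bundles. It needs no slope inequality and no information on the singular fibres.
\end{abstract}

\section{Introduction}

The Albanese map of a minimal surface $S$ of general type with $p_g=q=1$ is a fibration $f:S\to B$ over an elliptic curve. These surfaces are sorted by $K^2$ and by the genus $g$ of the fibres. Those with $K^2=2$ were classified by Catanese \cite{Cat81} and Horikawa \cite{Hor81}, and those with $K^2=3$ by Catanese--Ciliberto \cite{CC91,CC93} and Catanese--Pignatelli \cite{CP06}.

For $K^2=4$, Pignatelli \cite{Pig09} described several components of the moduli space with $g=2$, and Ling--L\"u \cite{LL24} showed that $g\leq 6$. The first examples with nonhyperelliptic fibres of genus 4 are due to Ling \cite{Ling}, who classified all surfaces with the following property.

\medskip
\noindent$(\star)$ \emph{$S$ is minimal with $p_g=q=1$ and $K^2=4$, the general fibre of its Albanese map $f$ is a nonhyperelliptic curve of genus $4$, and $V_1:=f_*\omega_S$ is decomposable.}
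\medskip

In this paper we reprove Ling's result in full: the existence (Theorem \ref{existence}), the classification (Theorem \ref{classification}) and the description of the moduli (Corollary \ref{moduli}).

The proof in \cite{Ling} takes the shape of $V_1$ from a theorem of Barja--Zucconi \cite{BZ00}. It obtains generation of the relative canonical algebra in degree 1 from results on arbitrary singular fibres \cite{Kon01,Tak12}. It then lifts the cubic equation from the relative quadric to $\PP(V_1)$ by splitting several multiplication maps. Later Ling--L\"u (\cite{LL24} Lemma 3.7) showed, in greater generality, that such a fibration is a double cover of an elliptic fibration. They use the classification of surfaces on the Severi line \cite{BPS16}. They also describe the analogous surfaces with $\chi\geq5$ and $g=3\chi+1$ as double covers of bielliptic surfaces. None of these results is used here.

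\medskip
In section 2 we write the surfaces, in coordinates adapted to the Hesse pencil, as double covers of a quotient of a product of two plane cubics. Smoothness, the invariants and an irreducible parameter space are read off from the equations. This way of presenting bundles on an elliptic curve is classical (cf. \cite{Oda71}), and similar equations are used in \cite{AC22} for surfaces with $p_g=q=2$.

In section 3 we record the degrees of the graded pieces of the relative canonical algebra, and in section 4 we prove the classification. From \cite{Ling} we keep the slope estimates for the quadric and the cubic (cf. also \cite{Kon93,CP06}), the use of a vanishing theorem for $2K_S$, and the final use of adjunction. The simplification comes from three observations. First, the quadric by itself forces $V_1=E\oplus N$ with $N$ of rank 1. Second, once the square is completed in the quadric, the cubic lies in $S^3E$, so there is nothing to lift. Third, the algebra defined by these two equations has degree $n^2+(n-1)^2$ in weight $n$. This is the $n$-th plurigenus of $S$, so that algebra is the whole relative canonical algebra.

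\medskip
\noindent\textbf{Notation and conventions.}
The ground field is $\CC$, and $\zeta:=e^{2\pi i/3}$. For a vector bundle $V$ on a curve $B$ we put $\PP(V):=\Proj\Sym V$, with tautological divisor $T$ and fibre $H_p$ over $p\in B$. A line bundle on $B$ and its pull-back to a variety fibred over $B$ have the same name. A subbundle is a subsheaf with locally free quotient.

If $B$ is an elliptic curve with origin $0$, then $E_{[0]}(3,1)$ is the indecomposable bundle of rank 3 with determinant $\OO_B(0)$. The standard facts on semistable bundles listed in Lemma \ref{standard} of the Appendix are used without further mention.

We write $\mathcal M_{1,1}^{4,4}$ for the part of the Gieseker moduli space where $p_g=q=1$ and $K^2=g=4$.

\section{Construction of the family}

Let $B$ be an elliptic curve and let $\eta\in B$ have order 3. Set
$$E:=E_{[0]}(3,1),\qquad N:=\OO_B(\eta-0),\qquad V:=E\oplus N,$$
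and define $\tau\in B$ by $\OO_B(\tau)\cong\det E\otimes N^{-1}$. This section proves the following theorem and counts the moduli of the resulting surfaces.

\begin{theorem}\label{existence}
The system $|3T-H_\tau|$ on $\PP(V)$ has exactly one member $X$. For $Q\in|2T+H_\eta-H_0|$ put $\Sigma:=Q\cap X$.

(i) If $Q$ is general, then $\Sigma$ is a smooth surface.

(ii) If $\Sigma$ is a surface with at most rational double points, then it is the canonical model of a surface satisfying $(\star)$. The Albanese map is induced by $\PP(V)\to B$, and $V_1\cong V$.
\end{theorem}

We begin by introducing coordinates. For $t^3\neq1$ let $C_t$ be the smooth plane cubic $u_0^3+u_1^3+u_2^3=3tu_0u_1u_2$. Take three more variables $x_0,x_1,x_2$, read all indices modulo 3, and consider the substitutions
$$\sigma:(u_i,x_i)\mapsto(u_{i+1},x_{i+1}),\qquad \rho:(u_i,x_i)\mapsto(\zeta^{-i}u_i,\zeta^ix_i).$$
They commute on the products $u_ix_j$. So they define an action of $G:=(\ZZ/3)^2$ on $C_t$ and on the bundle $\bigoplus_j\OO_{C_t}(1)x_j$.

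The group $G$ acts on $C_t$ as the group of translations by 3-torsion points, and the Hesse pencil is the universal elliptic curve with level 3 structure (see \cite{AD09} sections 2 and 4). Explicitly, an elliptic curve with a basis $s,r$ of its 3-torsion is isomorphic to some $C_t$ in such a way that the translations by $s$ and $r$ become $\sigma$ and $\rho^{\pm1}$. The sign depends on the Weil pairing of $s$ and $r$.

Let $\phi:C_t\to B_t:=C_t/G$ be the quotient map. Up to an isomorphism $B_t\cong C_t$, it is multiplication by 3. The bundle $\bigoplus_j\OO_{C_t}(1)x_j$ descends to a bundle $E_t$ on $B_t$, and
$$\PP(E_t)=(C_t\times\PP^2)/G.$$
We say that a section has \emph{weight} $(a,b)\in(\ZZ/3)^2$ if $\sigma$ multiplies it by $\zeta^a$ and $\rho$ multiplies it by $\zeta^b$. The eigensheaves of $\phi_*\OO_{C_t}$ are the nine 3-torsion line bundles on $B_t$. Let $N_t$ be the one of weight $(1,0)$. For any bundle $A$ on $B_t$, the sections of $A\otimes N_t$ are then the sections of $\phi^*A$ of weight $(1,0)$.

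\begin{lemma}\label{hesse}
Up to isomorphism, the triples $(B,E,N)$ above are exactly the triples $(B_t,E_t,N_t)$.
\end{lemma}
\begin{proof}
Since $\phi^*E_t$ is semistable of degree 9, the bundle $E_t$ is semistable of rank 3 and degree 1, hence indecomposable. So $(B_t,E_t,N_t)$ has the required form for a suitable origin.

Conversely, $N$ is the eigensheaf of a nontrivial character of the Galois group of multiplication by 3 on $B$. Choose a basis $s,r$ of this group on which the character takes the values $\zeta,1$. This gives $(B,N)\cong(B_t,N_t)$ for some $t$. Composing with a translation does not change $N$, and lets us match $\det E$ with $\det E_t$. Then $E\cong E_t$.
\end{proof}

From now on we identify $(B,E,N)$ with $(B_t,E_t,N_t)$. The next two lemmas concern linear systems on $\PP(E)$ that were studied in \cite{CC93}; we prove directly what we need.

\begin{lemma}\label{cubic}
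(i) If $L$ is a line bundle of degree $0$ and $S^3E\otimes(\det E)^{-1}\otimes L$ has a nonzero section, then $L^3\cong\OO_B$.

(ii) The only member of $|3T-H_\tau|$ is the divisor $X$ with equation
$$c:=x_0^3+\zeta^2x_1^3+\zeta x_2^3=0.$$
\end{lemma}
\begin{proof}
Both $\sigma$ and $\rho$ have determinant 1 on the span of the $x_j$. Hence $\phi^*(S^3E\otimes(\det E)^{-1})$ is, equivariantly, the trivial bundle whose fibre is the space of cubic forms in $x$. A section as in (i) therefore forces $\phi^*L$ to be trivial, so $L^3\cong\OO_B$.

For $L=N$ the sections are the cubic forms of weight $(1,0)$. The cubic monomials fixed by $\rho$ are $x_0^3,x_1^3,x_2^3,x_0x_1x_2$, so these forms are the multiples of $c$. The remaining summands $S^kE\otimes N^{3-k}(-\tau)$, $k\leq2$, of $S^3V(-\tau)$ are semistable of negative slope and have no sections.
\end{proof}

\begin{lemma}\label{free}
The space $P:=H^0(S^2E\otimes N)$ consists of the forms of bidegree $(2,2)$ in $(u,x)$ of weight $(1,0)$; in particular it does not depend on $t$. It has dimension $4$ and has no base points on $\PP(E)$.
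\end{lemma}
\begin{proof}
The first statement holds because $H^0(\OO_{C_t}(2))$ is the space of quadratic forms in $u$. Moreover $\dim P=\deg S^2E=4$.

For the last statement we multiply sections of twists of $\OO(T)$, a familiar device on irregular varieties (cf. \cite{PP03}). The form
$$\ell_{a,b}:=\sum_j\zeta^{-aj}u_{j-b}\,x_j$$
has weight $(a,b)$, so $\ell_{a,b}\,\ell_{1-a,-b}\in P$. Fix $(u,x)\in C_t\times\PP^2$. The nine points $(\zeta^{-aj}u_{j-b})_j$ form the $G$-orbit of $u$, so they are distinct points of $C_t$. At most three of them lie on the line with coefficients $x$. Thus at most three of the $\ell_{a,b}$ vanish at $(u,x)$, and $\ell_{a,b}\,\ell_{1-a,-b}$ vanishes there for at most six of the nine pairs $(a,b)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{existence}]
The uniqueness of $X$ is Lemma \ref{cubic} (ii). Let $D\subset\PP^2$ be the smooth cubic $c=0$. As $G$ acts freely on $C_t$, the surface
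$$Y:=\{c=0\}=(C_t\times D)/G\subset\PP(E)$$
is smooth. The bundle $\OO_Y(T)$ pulls back to $\OO_{C_t\times D}(1,1)$, so it is ample with self-intersection $18/9=2$.

Let $z\in H^0(V\otimes N^{-1})$ be the inclusion of $N$ in $V$. Since $N\cong N^{-2}$, the equation of $Q$ has the form
$$\alpha z^2+2\ell z-\psi_0,\qquad \alpha\in\CC,\quad \ell\in H^0(E\otimes N^{-1}),\quad\psi_0\in P.$$
If $\alpha=0$, then $Q$ contains the curve $x_0=x_1=x_2=0$, along which $X$ is singular. The tangent spaces of $\Sigma$ have dimension at least 3 along this curve, so this case occurs in neither (i) nor (ii). We may thus take $\alpha=1$. The automorphism $z\mapsto z-\ell$ of $V$ is the identity on $E$, and it turns $\Sigma$ into
\begin{equation}\label{normalform}
\Sigma_{t,\psi}:\qquad c=0,\quad z^2=\psi,
\end{equation}
where $\psi=\psi_0+\ell^2\in P$. This is the double cover of $Y$ branched along $\psi=0$. If $Q$ is general, so is $\psi$, and (i) follows from Lemma \ref{free} and Bertini's theorem.

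For (ii), let $S$ be the minimal resolution of $\Sigma$ and $f:S\to B$ the induced map. Adjunction in $\PP(V)$ gives
$$\omega_\Sigma\cong\OO_\Sigma(T)\otimes\det V\otimes N^{-2}\otimes\OO_B(-\tau)\cong\OO_\Sigma(T).$$
This is the pull-back of $\OO_Y(T)$, so it is ample with self-intersection 4. Hence $S$ is minimal, $K_S^2=4$, and $\Sigma$ is its canonical model.

Every fibre of $\Sigma\to B$ is a complete intersection curve of type $(2,3)$, so it is connected, nondegenerate and linearly normal. Therefore $f_*\omega_S\cong V$, and the general fibre is a smooth canonical curve of genus 4. We get $p_g=h^0(V)=1$. Since $R^1f_*\omega_S\cong\OO_B$, we also get $q=h^1(\omega_S)=h^1(V)+1=1$. As $f$ has connected fibres, it is the Albanese map.
\end{proof}

\begin{defn}\label{family}
Let $\mathcal M\subset\mathcal M_{1,1}^{4,4}$ be the set of classes of the surfaces in Theorem \ref{existence} (ii), for all choices of $B$, $\eta$ and $Q$.
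\end{defn}

\begin{lemma}\label{dimension}
The set $\mathcal M$ is irreducible of dimension $4$.
\end{lemma}
\begin{proof}
The double covers \eqref{normalform} form a flat projective family over $\{t^3\neq1\}\times P$. Those with at most rational double points correspond to a nonempty Zariski open subset $U$, which is irreducible of dimension 5. By Lemma \ref{hesse} and the proof above, $\mathcal M$ is the image of $U$. Rescaling $\psi$ does not change the surface. So it suffices to show that a given surface arises from only finitely many pairs $(t,[\psi])$.

The Albanese curve $B_t\cong C_t$ determines $t$ up to finitely many choices, so fix $t$. An isomorphism $\Sigma_{t,\psi}\cong\Sigma_{t,\psi'}$ induces an automorphism of $B$ that preserves the degree 1 line bundle $\det V_1$. These automorphisms form a finite group, so we need only consider isomorphisms over $B$.

Such an isomorphism induces an automorphism of $V_1=V$. It takes $z^2-\psi$ to a multiple of $z^2-\psi'$, because each fibre lies on just one quadric. Since $E$ is stable and $\Hom(E,N)=0$, this automorphism is a scalar on $E$ and sends $z$ to $\mu z+\ell$, with $\mu\in\CC^*$ and $\ell\in H^0(E\otimes N^{-1})$. Comparing coefficients gives $\ell=0$ and $[\psi]=[\psi']$.
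\end{proof}

\section{Generalities on the relative canonical algebra}

Let $S$ satisfy $(\star)$. Put $V_n:=f_*\omega_S^{\otimes n}$ and $\mathcal R:=\bigoplus_{n\geq0}V_n$. Every $(-2)$-curve lies in a fibre, so $f$ factors through the canonical model $\Sigma$. As $\omega_\Sigma$ is ample, $\Sigma=\Proj\mathcal R$. If $\mathcal R$ is generated by $V_1$, this embeds $\Sigma$ in $\PP(V_1)$ with $\OO_\Sigma(T)\cong\omega_\Sigma$.

The fibre of $\mathcal R$ at a general point of $B$ is the canonical ring of a smooth nonhyperelliptic curve of genus 4. This is the quotient of a polynomial ring in four variables of degree 1 by an irreducible quadric and a cubic. In particular, $S^nV_1\to V_n$ is generically surjective for all $n$.

\begin{lemma}\label{degrees}
We have $\deg V_n=n^2+(n-1)^2$ for all $n\geq1$. Moreover $\Hom(V_2,L)=0$ for every line bundle $L$ of degree $0$.
\end{lemma}
\begin{proof}
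Since $R^1f_*\omega_S\cong\OO_B$, we have $\deg V_1=\chi(V_1)=\chi(\omega_S)=1$. Let $n\geq2$. The Kawamata--Viehweg theorem gives $H^1(\omega_S^{\otimes n}\otimes L^{-1})=0$, so $H^1(V_n\otimes L^{-1})=0$ by the Leray sequence. The dual of this space is $\Hom(V_n,L)$. Taking $L=\OO_B$ we also find
$$\deg V_n=h^0(\omega_S^{\otimes n})=\chi(\OO_S)+\binom n2K_S^2=1+2n(n-1).\qedhere$$
\end{proof}

We shall apply the following elementary fact three times. If $h:A\to A'$ is a generically surjective map of vector bundles on $B$, then $\ker h$ is a subbundle and
\begin{equation}\label{count}
\deg\ker h=\deg A-\deg A'+\length(\coker h).
\end{equation}

\section{The surfaces satisfying $(\star)$}

We keep the notation of section 3 and prove the converse of Theorem \ref{existence}.

\begin{theorem}\label{classification}
If $S$ satisfies $(\star)$, then its canonical model is isomorphic to one of the complete intersections $Q\cap X$ of Theorem \ref{existence} (ii).
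\end{theorem}

By Fujita's semipositivity theorem \cite{Fuj78}, every quotient bundle of $V_1$ has nonnegative degree. The degrees of the indecomposable summands of $V_1$ are therefore $1,0,\dots,0$. So, as in \cite{CC91}, we can write
$$V_1=E\oplus N,$$
with $E$ indecomposable of degree 1 and $N$ semistable of degree 0. By $(\star)$ we have $N\neq0$. Also $h^0(N)=0$, because $h^0(E)=1=p_g$.

\begin{lemma}\label{quadric}
The bundle $N$ has rank $1$. For a suitable choice of the complement $N$ of $E$, the kernel of $S^2V_1\to V_2$ is the image of
$$z^2-\psi:N^2\to S^2V_1,$$
where $z:N\to V_1$ is the inclusion and $\psi\in\Hom(N^2,S^2E)$.
\end{lemma}
\begin{proof}
The kernel is a line bundle $L_2$. Since $\deg S^2V_1=5=\deg V_2$, formula \eqref{count} says that $\deg L_2$ is the length of the cokernel. Put $r:=\rank E\leq3$. The summands of
$$S^2V_1=S^2E\oplus(E\otimes N)\oplus S^2N$$
are semistable of slopes $2/r$, $1/r$ and $0$.

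Suppose that $\deg L_2\geq1$. Then $L_2$ maps to zero in each summand of slope less than 1. For $r=3$ this is absurd. For $r=2$ we get $L_2\subset S^2E$, so the quadric containing a general fibre is a form in two variables. For $r=1$ we get $L_2\subset E\cdot V_1$, so this quadric has a linear factor. Both conclusions contradict its irreducibility. Hence $\deg L_2=0$ and $V_2=S^2V_1/L_2$.

It follows that the cokernel of the projection $L_2\to S^2N$ is a quotient of $V_2$. By Lemma \ref{degrees} it has no nonzero map to a line bundle of degree 0, so by Lemma \ref{degreezero} it vanishes. Thus $N$ has rank 1 and $L_2\to N^2$ is an isomorphism.

The inclusion of $L_2\cong N^2$ in $S^2V_1$ now reads $z^2+2\ell z-\psi_0$, with $\ell\in\Hom(N,E)$ and $\psi_0\in\Hom(N^2,S^2E)$. It remains to replace $N$ by the image of $z+\ell$.
\end{proof}

So $E$ has rank 3, and $S^nE$ is semistable of slope $n/3$. The map $\Sym V_1\to\mathcal R$ factors through $\mathcal A:=\Sym V_1/(z^2-\psi)$. As the relation is monic in $z$, we have a decomposition of $\Sym E$-modules
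\begin{equation}\label{split}
\mathcal A=\Sym E\oplus(N\otimes\Sym E).
\end{equation}

\begin{pro}\label{algebra}
There are a line bundle $L_3$ of degree $1$ and an inclusion $c:L_3\to S^3E$ such that
$$\mathcal R\cong\Sym V_1/(z^2-\psi,\ c).$$
\end{pro}
\begin{proof}
The bundle $\mathcal A_3=S^3E\oplus(N\otimes S^2E)$ has degree $10+4=14$, while $\deg V_3=13$. By \eqref{count}, the kernel of $\mathcal A_3\to V_3$ is a line subbundle $L_3$ of degree at least 1. The two summands of $\mathcal A_3$ have slopes $1$ and $2/3$. Hence $L_3$ is a subbundle of $S^3E$ and has degree 1. Let $c$ be its inclusion.

Put $\mathcal B:=\Sym E/(c)$. Since $c$ is nonzero at every point of $B$, multiplication by $c$ makes $L_3\otimes S^{n-3}E$ a subbundle of $S^nE$ for $n\geq3$. Both bundles have slope $n/3$. So for every $n\geq1$ the sheaf $\mathcal B_n$ is locally free of rank $3n$ and slope $n/3$. Thus $\deg\mathcal B_n=n^2$, which also holds for $n=0$. By \eqref{split}, for $n\geq1$ the sheaf
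$$(\mathcal A/(c))_n=\mathcal B_n\oplus(N\otimes\mathcal B_{n-1})$$
is locally free of degree $n^2+(n-1)^2=\deg V_n$.

The map $(\mathcal A/(c))_n\to V_n$ is an isomorphism at a general point of $B$, where $z^2-\psi$ and $c$ are the quadric and the cubic defining the canonical curve. Its kernel is therefore zero, and by \eqref{count} so is its cokernel.
\end{proof}

\begin{proof}[Proof of Theorem \ref{classification}]
Choose the origin of $B$ so that $\det E\cong\OO_B(0)$; then $E\cong E_{[0]}(3,1)$. By Proposition \ref{algebra}, $\Sigma$ is the complete intersection of $Q:=\{z^2=\psi\}$ and $X:=\{c=0\}$ in $\PP(V_1)$, and $\omega_\Sigma\cong\OO_\Sigma(T)$. On the other hand, adjunction gives
$$\omega_\Sigma\cong\OO_\Sigma(T)\otimes\det V_1\otimes N^{-2}\otimes L_3^{-1}.$$
Since $f_*\OO_S=\OO_B$, it follows that $L_3\cong\det E\otimes N^{-1}$. So $c$ is a nonzero section of $S^3E\otimes(\det E)^{-1}\otimes N$, and Lemma \ref{cubic} (i) gives $N^3\cong\OO_B$. As $h^0(N)=0$, we have $N\cong\OO_B(\eta-0)$ with $\eta$ of order 3. Therefore $Q\in|2T+H_\eta-H_0|$ and $X\in|3T-H_\tau|$.
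\end{proof}

\begin{cor}\label{moduli}
The classes of the surfaces satisfying $(\star)$ form the irreducible $4$-dimensional set $\mathcal M$. This set is open in $\mathcal M_{1,1}^{4,4}$, so its closure is an irreducible component.
\end{cor}
\begin{proof}
The first statement combines Theorems \ref{existence} and \ref{classification} with Lemma \ref{dimension}. As $\mathcal M$ is constructible, openness can be checked in the classical topology. Let $S$ satisfy $(\star)$. By simultaneous resolution of rational double points \cite{Art74}, every point near $[S]$ is represented by a small deformation $S'$ of $S$. The Albanese map deforms with the surface, and a smooth nonhyperelliptic fibre stays smooth and nonhyperelliptic.

It remains to see that $V_1$ stays decomposable. This is due to Catanese--Ciliberto \cite{CC91}, and in our case the argument is as follows. Let $\tilde S\to S$ be the base change of the multiplication $[3]:B\to B$. This \'etale cover is determined by $\pi_1(S)$, because $H_1(B,\ZZ)=H_1(S,\ZZ)/\text{torsion}$. Hence
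$$\tfrac12\,b_1(\tilde S)=q(\tilde S)=1+h^1([3]^*V_1)$$
takes the same value for $S$ and $S'$. For $S$ it equals 2, since $[3]^*N$ is trivial. If the bundle $V_1$ of $S'$ were indecomposable, its pull-back would be semistable of positive degree, and the value would be 1. So $S'$ satisfies $(\star)$.
\end{proof}

\section{Appendix}

Here we collect the facts used above about vector bundles on a complex elliptic curve. For (i) and (ii) below see \cite{Ati57} and \cite{Tu93}; for (iii) see \cite{Laz04} section 6.4. Part (iv) follows from the definition of semistability, Serre duality and Riemann--Roch.

\begin{lemma}\label{standard}
(i) An indecomposable bundle is semistable. If its rank and degree are coprime, then it is stable, has only scalar endomorphisms, and is determined by its rank and determinant.

(ii) An indecomposable bundle of degree $0$ is a successive extension of copies of a line bundle of degree $0$.

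(iii) Tensor products, symmetric powers and pull-backs by isogenies of semistable bundles are semistable. Slopes add under tensor product, and the slope of $S^nA$ is $n$ times that of $A$.

(iv) There is no nonzero map from a semistable bundle to a semistable bundle of smaller slope. A semistable bundle $A$ of positive degree has $h^1(A)=0$ and $h^0(A)=\deg A$.
\end{lemma}

\begin{lemma}\label{degreezero}
Let $h:L\to A$ be a map from a line bundle of degree $0$ to a semistable bundle of degree $0$. If $\coker h\neq0$, then $\coker h$ maps onto a line bundle of degree $0$.
\end{lemma}
\begin{proof}
If $h\neq0$, then $h$ vanishes nowhere, since $A$ has no line subbundle of positive degree. So in all cases $\coker h$ is a vector bundle of degree 0. Its indecomposable summands are quotients of $A$, so they have nonnegative degree, and hence degree 0. Now apply Lemma \ref{standard} (ii) to one of them.
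\end{proof}

\end{document}
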